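\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{{}_2F_1}
\newcommand{\ee}{\mathbf e}
\newcommand{\G}{\varGamma}

\title{\bf The Complete List of One-Parameter\\ Gauss Hypergeometric Summations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to the scale of $w$, all complex parameters for which
$\F(pw+a,qw+b;rw;x)$ is of closed form in $w$. Besides three elementary
families and the theorems of Gauss, Kummer and Bailey at $x=1/2$ and $x=-1$,
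there are just sixteen sporadic summations modulo the symmetries of the
hypergeometric equation. Every gamma product formula is therefore on this list.
The proof turns the Stokes phenomenon of Euler's integral into a few equations
among exponential monomials, which can be solved by hand.
\end{abstract}

\section{Introduction}

Let $\F(\alpha,\beta;\gamma;z)$ be the Gauss hypergeometric function on
$\C\setminus[1,\infty)$. A {\sl parameter} is a sextuple
$\lambda=(p,q,r;a,b;x)\in\C^6$ with $r\ne0$ and $x\notin\{0\}\cup[1,\infty)$.
It defines a meromorphic function
\[
f(w):=\F(\alpha,\beta;\gamma;x),\qquad
\alpha=pw+a,\quad \beta=qw+b,\quad \gamma=rw .
\]
A {\sl gamma product formula} (GPF) expresses $f(w)$ as a rational function
times $d^w\prod\G(w+u_i)/\prod\G(w+v_j)$. It implies the case $h=1$ of
\begin{equation}\label{eq:cf}
f(w+h)=R(w)f(w),\qquad R\in\C(w)^\times .
\end{equation}
We call $\lambda$ a {\sl solution with step} $h\in\C^\times$ if \eqref{eq:cf}
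holds. Replacing $(p,q,r)$ by $h(p,q,r)$ makes the step equal to $1$, and $f$ is
then said to be {\sl of closed form}.

\begin{problem}[Iwasaki \cite{I0}]\label{prob}
Enumerate all solutions.
\end{problem}

Many solutions are known under the name of strange evaluations
\cite{Erd,GS,Ek,Vid}; see \cite{Zu} for a survey. Ebisu \cite{Eb} produced them
systematically from contiguous relations, for small integer vectors $(p,q,r)$.
The study of necessary conditions began with Iwasaki \cite{I0,I1}, who worked
with real parameters. In the square $0<p,q<r$ he proved that, if $f$ is of closed
form and has infinitely many poles, then $r\in\Z$, the numbers $p,q$ are both
integers or both half-integers, and $x$ is algebraic. In \cite{I2} he showed that
each $(p,q,r)$ in the square carries finitely many such solutions, all with
$a,b\in\Q$. Iwasaki and Kusakabe \cite{IK} treated the side $q=0<p<r$, where they
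found all solutions with $x$ of degree at most two. For integral $(p,q,r)$,
Beukers and Forsg{\aa}rd \cite{BF} related $x$ to Belyi maps. These results leave
infinitely many directions $(p:q:r)$ undecided, even in the square. We solve
Problem \ref{prob} for all complex parameters.

The set of solutions is preserved by the {\sl classical symmetries}, which are
generated by $\alpha\leftrightarrow\beta$ and the transformations of Euler and
Pfaff. To shorten the list we use a larger group, as in \cite{Eb,BF}. Put
\[
(\theta_0,\theta_1,\theta_\infty):=(\gamma-1,\ \gamma-\alpha-\beta,\ \alpha-\beta).
\]
Two parameters are {\sl equivalent} if they are related by affine changes of $w$,
changes of sign of the $\theta$'s, and the substitutions
\[
(\theta_0,\theta_1,\theta_\infty;x)\mapsto(\theta_1,\theta_0,\theta_\infty;1-x),
\qquad
(\theta_0,\theta_1,\theta_\infty;x)\mapsto(\theta_\infty,\theta_1,\theta_0;1/x).
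\]
In this definition $x>1$ is allowed. Up to the scale of $w$, an equivalence class
has at most $48$ members.

\section{Main Results}

\subsection{The Classification}

\begin{table}[t]
\[
\begin{array}{c|c|c|c|c}
\hline
\text{row}&(p,q,r)&(a,b)&x&(p,\,r-p,\,-q,\,q-r)\\ \hline
1&(1,1,4)&(0,\,1/2)&8/9&(1,3,-1,-3)\\
2&(1,1,4)&(0,\,1/4)&8/9&(1,3,-1,-3)\\
3&(1,1,6)&(0,\,1/2)&4/5&(1,5,-1,-5)\\
4&(2,2,6)&(0,\,1/3)&3(3-\sqrt3)/4&(2,4,-2,-4)\\
5&(2,2,6)&(0,\,1/3)&3(3+\sqrt3)/4&(2,4,-2,-4)\\
6&(3,1,6)&(0,\,1/2)&4(\sqrt5-2)&(3,3,-1,-5)\\
7&(4,2,8)&(0,\,1/4)&4(3\sqrt2-4)&(4,4,-2,-6)\\ \hline
8&(1,-2,3)&(1/3,\,4/3)&(3-\sqrt5)/2&(1,2,2,-5)\\
9&(1,-1,3)&(0,\,1/2)&1/2&(1,2,1,-4)\\
10&(1,0,3)&(1/3,\,1/2)&3/4&(1,2,0,-3)\\
11&(2,0,4)&(0,\,1/2)&2\sqrt2-2&(2,2,0,-4)\\ \hline
12&(1,3,2)&(0,\,-1)&e^{\pi i/3}&(1,1,-3,1)\\
13&(2,2,1)&(-5/3,\,-4/3)&-1/8&(2,-1,-2,1)\\
14&(-1,-1,2)&(3/4,\,5/4)&-1/3&(-1,3,1,-3)\\
15&(2,-2,1)&(-3/2,\,5/2)&(2-\sqrt3)/4&(2,-1,2,-3)\\ \hline
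16&(4,-4,2)&(-3,\,7)&1/2&(4,-2,4,-6)\\ \hline
\end{array}
\]
\caption{Representatives of the sixteen sporadic classes.}\label{tab:s}
\end{table}

\begin{theorem}\label{thm:main}
A parameter $\lambda$ is a solution if and only if it has one of the following types.
\begin{itemize}
\item[\rm(E1)] One of $\alpha,\beta,\gamma-\alpha,\gamma-\beta$ is a constant in $\Z_{\le0}$.
\item[\rm(E2)] $p=q=r/2$, and $2a,2b$ are integers of opposite parity.
\item[\rm(E3)] Up to classical symmetries, $\alpha=2$ and $\gamma-2=x(\beta-1)$.
\item[\rm(K)] The ratio $(p:q:r)$ is rational, and either $x=1/2$ and
$\theta_0=\pm\theta_1$, or $x=-1$ and $\theta_0=\pm\theta_\infty$.
\item[\rm(S)] $\lambda$ is equivalent to a row of Table \ref{tab:s}.
\end{itemize}
All equations here are identities in $w$.
\end{theorem}

Type (E1) is terminating up to Euler's transformation, and (E2) is dihedral.
In type (E3), noted in \cite{BF}, one has $f=(\gamma-1)/(1-x)$. Type (K) consists
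of specializations of Gauss's second theorem and the theorems of Bailey and
Kummer. We claim no novelty for any individual summation. The new assertion is
that there are no others.

\subsection{Consequences}

Following \cite{I0}, call $\lambda$ {\sl non-elementary} if $f$ has infinitely many
poles. The {\sl multiples} of $\lambda$ are the parameters $(np,nq,nr;a,b;x)$ with
$n\in\Z_{>0}$.

\begin{corollary}\label{cor}
Consider non-elementary solutions with step $1$.
\begin{enumerate}
\item Every such solution has $r\in\Z$, $p,q\in\Q$ and $[\Q(x):\Q]\le2$. Those not
of type {\rm(K)} are multiples of finitely many.
\item In the square $0<p,q<r$ they are, up to classical symmetries, exactly the
multiples of the following nine:
\begin{gather*}
(1,1,4;0,\tfrac12;\tfrac89),\quad (1,1,4;0,\tfrac14;\tfrac89),\quad
(1,1,4;\tfrac12,\tfrac14;\tfrac89),\\
(\tfrac12,\tfrac12,3;0,\tfrac12;\tfrac45),\quad
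(\tfrac12,\tfrac12,3;\tfrac23,\tfrac16;\tfrac45),\quad
(2,2,6;0,\tfrac13;\tfrac{9-3\sqrt3}4),\\
(3,1,6;0,\tfrac16;4\sqrt5-8),\quad(3,1,6;0,\tfrac12;4\sqrt5-8),\\
(4,2,8;0,\tfrac14;12\sqrt2-16).
\end{gather*}
\item On the side $q=0<p<r$, $0<x<1$, they are exactly the multiples of
$(1,0,3;0,\frac12;\frac34)$, $(1,0,3;\frac13,\frac12;\frac34)$ and
$(2,0,4;0,\frac12;2\sqrt2-2)$.
\end{enumerate}
\end{corollary}

Thus the examples in \cite[Tables 2 and 3]{I0} exhaust the square, and the degree
hypothesis in the classification of \cite{IK} is unnecessary. Iwasaki
\cite[Remark 2.6]{I2} asked whether the real region $p,q<0<r$, $0<x<1$ contains a
solution with step $1$ and $(p,q,r)\notin\Q^3$. All solutions there are
non-elementary \cite[Theorem 2.5]{I2}, so the answer is no.

\begin{remark}
The second formula of \cite[Table 1]{I0} seems to be missing from our list, but it
contains a misprint. As printed, its two sides grow like $(9/8)^{3w}$ and
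$(27/16)^w$. With lower parameter $2w+5/18$ in place of $3w$ it belongs to row 1.
\end{remark}

The plan is as follows. After two lemmas on poles in \S\ref{s:poles}, we attach a
weighted planar graph to Euler's integral in \S\ref{s:graph}. In \S\ref{s:twin} we
show that \eqref{eq:cf} forces the two saddle-point expansions of the integral to
be proportional. This gives an equation for the weights, which is solved in
\S\ref{s:gains}. In \S\ref{s:par} we recover the parameters from the weights, and
\S\ref{s:end} completes the proofs. The graph and its weights are modelled on the
Stokes graphs and Voros symbols of exact WKB analysis \cite{Vo,BS}. The interaction
of saddles through the Stokes phenomenon is also a classical idea; see \cite{BH}.

\section{Poles and Rational Independence}\label{s:poles}

In this section we scale $w$ so that $r=1$. By \cite[Lemma 4.1]{I0}, the residue of
$\F(\alpha,\beta;\gamma;z)$ at $w=-j$ is
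\begin{equation}\label{eq:res}
\frac{(-1)^j(\alpha)_{j+1}(\beta)_{j+1}}{j!\,(j+1)!}\,z^{j+1}\,
\F(\alpha+j+1,\beta+j+1;j+2;z)\Big|_{w=-j}.
\end{equation}
Put $\tilde f:=\partial f/\partial x$. The next lemma extends \cite[Lemma 11.1]{I0}.

\begin{lemma}\label{lem:ind}
If $\lambda$ is not of type {\rm(E1)} or {\rm(E2)}, then $f$ and $\tilde f$ are
linearly independent over $\C(w)$. In particular $f\not\equiv0$.
\end{lemma}

\begin{proof}
Let $N$ be the set of $j\ge0$ for which \eqref{eq:res} is a nonzero function of $z$.
A nonzero solution of the hypergeometric equation has no double zero at $x$. Hence
the vector $(f,\tilde f)$ has no zeros, and its poles are simple and form the set
$-N$. Suppose that $(f,\tilde f)=\varphi\cdot(P_1,P_2)$ with coprime polynomials
$P_1,P_2$. Then $\varphi(w)\sin\pi w$ is entire, with simple zeros exactly on
$\Z\setminus(-N)$.

This function has exponential type. Indeed, for $|w|\in\frac12+\Z$ we have
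$|(w)_n|\ge n!/4^n$ and $|(\alpha)_n|\le 2^{|\alpha|+n}n!$, so
$F:=\F(\alpha,\beta;w;z)$ is bounded by $e^{O(|w|)}$ on $|z|\le1/32$. The
differential system for $(F,F'/w)$ has coefficients $O(|w|)$, and Gronwall's
inequality carries the bound to $z=x$. By Lindel\"of's theorem \cite[\S2.10]{Boas},
the sums of the reciprocals of the zeros in $0<|w|\le\rho$ are bounded in $\rho$.
Hence $\sum_{0<j\in N}1/j<\infty$.

Now $j\notin N$ means that $a-pj$ or $b-qj$ lies in $\{0,-1,\dots,-j\}$. If the
former happens infinitely often, then $p\in\Q\cap[0,1]$, and these $j$ lie in one
residue class modulo the denominator of $p$. The values $p=0,1$ give (E1). The same
holds for $q$. As $N$ contains no infinite arithmetic progression, the two classes
must be the even and the odd integers. This is (E2).
\end{proof}

We shall use the following fact, which is seen by looking at the first nonconstant
term of $\varphi$:
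\begin{equation}\label{eq:F}
\varphi\in w^\rho\C[[1/w]],\quad \varphi(w+h)=\mathrm{const}\cdot\varphi(w)
\quad\Longrightarrow\quad \varphi\in\C .
\end{equation}

\begin{lemma}\label{lem:00}
A solution with $p,q\in\{0,r\}$ is of type {\rm(E1)} or {\rm(K)}.
\end{lemma}

\begin{proof}
By the classical symmetries we may assume $p=q=0$. Let $a,b\notin\Z_{\le0}$. As
$w\to+\infty$, the function $f$ has an asymptotic series
$\hat f=1+abx/w+\cdots$ \cite[\S2.3.2]{Erd}, so $R=\hat f(w+h)/\hat f(w)$. By Euler's
transformation, the residue of $f$ at $-j$ is a nonzero constant times
\begin{multline*}
\Big(\frac{x}{x-1}\Big)^j\frac{\G(j+1+a)\G(j+1+b)}{j!\,(j+1)!}\,\F(1-a,1-b;j+2;x)\\
\sim\Big(\frac{x}{x-1}\Big)^j j^{a+b-1}\Big(1+\frac cj+\cdots\Big).
\end{multline*}
So $f$ has infinitely many poles, $h$ is an integer, and the residues at $-j+h$ and
$-j$ have ratio $R(-j)$. By \eqref{eq:F} we get
$j^{a+b-1}(1+c/j+\cdots)=\hat f(-j)$. Hence $a+b=1$ and $c=-abx$. When $a+b=1$,
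Stirling's series gives $c=ab(x-1)$. Therefore $x=1/2$.
\end{proof}

\section{The Graph of Euler's Integral}\label{s:graph}

\subsection{Forms and Their Germs}

Take distinct points $t_1,\dots,t_4\in\mathbb P^1$ and {\sl exponents}
$\mu_i=k_iw+m_i$ with $\sum\mu_i=2$. Omitting any factor with $t_i=\infty$, put
\[
\omega=\prod(t-t_i)^{\mu_i-1}dt,\qquad \Phi=\prod(t-t_i)^{k_i},\qquad \xi=d\log\Phi .
\]
We call $\omega$ a {\sl form} and the $k_i$ its {\sl slopes}. Forms are considered up
to M\"obius transformations, affine changes of $w$, and factors $Ce^{cw}$. The form
of $\lambda$ is $\omega=t^{\alpha-1}(1-t)^{\gamma-\alpha-1}(1-xt)^{-\beta}dt$, for which
\[
(t_i)=(0,1,1/x,\infty),\qquad (\mu_i)=(\alpha,\ \gamma-\alpha,\ 1-\beta,\ 1+\beta-\gamma).
\]
The slopes of the sporadic forms are in the last column of Table \ref{tab:s}. We have
\begin{equation}\label{eq:euler}
f=G\int_0^1\omega,\qquad \tilde f=\beta G\int_0^1\frac{t\,\omega}{1-xt},\qquad
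G:=\frac{\G(\gamma)}{\G(\alpha)\G(\gamma-\alpha)} .
\end{equation}
Integrals ending at a point $t_i$ are always regularized by termwise integration of
the local expansion.

We have $(\theta_0,\theta_1,\theta_\infty)=(\mu_1+\mu_2-1,\mu_2+\mu_3-1,\mu_1+\mu_3-1)$.
So renumbering the $t_i$ gives $24$ of the $48$ equivalences, as in \cite{BF}. The
others are obtained by composing with $\alpha\leftrightarrow\beta$. This replaces
$\omega$ by its {\sl dual}, which has exponents $1-\mu_i$ at the same points. Call
$\omega$ {\sl symmetric} if a M\"obius involution fixes two of the $t_i$ and
exchanges the other two, and the latter have equal exponents. This is condition (K)
without the rationality of $(p:q:r)$.

Until \S\ref{s:end} we assume:
\begin{equation}\label{eq:H}
\text{at most one $k_i$ vanishes, and for that index $m_i\notin\Z_{\le0}$.}
\end{equation}
A point $t_i$ with $k_i=0$ is a {\sl marked vertex}; there we put $m=m_i$. Any other
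zero of $\xi$ is an {\sl ordinary vertex}; there we put $m=1$. At a vertex $v$ choose
a local coordinate $u$ with $\Phi=\Phi(v)e^{-u^d}$. A suitable multiple of a branch of
$\omega$ is then
\[
\omega_v=e^{-wu^d}u^{m-1}\sum_{n\ge0}c_nu^n\,du,\qquad c_0\neq0,
\]
with $c_n$ independent of $w$. We are free to multiply $\omega_v$ by a constant. Define
\[
\psi_{v,l}(s):=\sum_{n\equiv l\bmod d}c_ns^{(m+n)/d-1},
\]
where $0\le l\le d-1$ at a marked vertex and $0\le l\le d-2$ at an ordinary one.
Counting the zeros of $\xi$ leaves four cases:
\begin{itemize}
\item[(a)] two ordinary vertices, each with $d=2$;
\item[(b)] one ordinary vertex, with $d=3$;
\item[(c)] an ordinary vertex with $d=2$ and a marked vertex with $d=1$;
\item[(d)] one marked vertex, with $d=2$.
\end{itemize}
In each case there are two germs in all. We denote them by $\psi_1,\psi_2$, where
$\psi_1$ has $l=0$ and so is nonzero. We say that $\omega$ is {\sl twinned} if
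$\psi_2$ is a constant multiple of $\psi_1$. In cases (b) and (d) this means
$\psi_2=0$, and in case (c) it forces $m=1/2$. The notion is invariant under affine
changes of $w$.

\subsection{Strips and Gains}

Multiply $w$ by a generic complex number. Then $r$ and the nonzero slopes have nonzero
real parts, and no trajectory $\operatorname{Im}\log\Phi=\mathrm{const}$ runs from a
vertex to a vertex. Call $t_i$ a {\sl sink} if $\operatorname{Re}k_i>0$ and a
{\sl source} if $\operatorname{Re}k_i<0$. We apply the structure theory of trajectories
to $\xi^2$, all of whose poles are double; see \cite[\S\S10--11]{St} and
\cite[\S3]{BS}. It gives the following picture. The trajectory leaving a vertex along
$\arg u=\pi j/d$ ends in a sink for even $j$ and in a source for odd $j$. These
{\sl separatrices} cut the sphere into domains which $\log\Phi$ maps isomorphically onto
horizontal strips. Each strip runs from a source to a sink and has one vertex on each side.

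At a vertex $v$, let $J_j$ be the integral of $\omega_v$ along the $j$-th separatrix.
To the $j$-th {\sl sector} $\pi j/d<\arg u<\pi(j+1)/d$, where $0\le j<2d$, assign the value
\[
\sigma_j:=(-1)^j(J_j-J_{j+1}).
\]
Each strip contains one even and one odd sector. Draw an edge across it from the even to
the odd one. This gives a connected oriented planar graph, with one pole of $\xi$ in each
face. The two sector values of a strip are integrals from its source to its sink, of forms
that differ by an exponential factor. Hence they are
\[
y\ \text{ at the tail},\qquad Ey\ \text{ at the head},\qquad E=C\,\ee(\ell w),
\]
where $\ee(z):=e^{2\pi iz}$, $C\in\C^\times$, and $-2\pi i\ell$ is the integral of $\xi$
along the edge. We call $y$ the {\sl value}, $E$ the {\sl gain} and $\ell$ the {\sl length}
of the edge. Note that $\operatorname{Re}\ell>0$. By the local monodromy of $\omega$,
\begin{equation}\label{eq:face}
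\prod_{\text{face of }t_i}E=\begin{cases}\ee(\mu_i)&\text{for a sink},\\
\ee(-\mu_i)&\text{for a source},\end{cases}
\end{equation}
up to a constant factor if the face meets a marked vertex. In particular $\pm k_i$ is the
sum of the lengths around the face.

If the lengths have real ratios, then the faces are half-infinite flat cylinders attached
to the graph. In that case {\sl the planar graph and the ratios of the lengths determine the
points $t_i$ and the slopes}, up to a M\"obius transformation and a common factor of the slopes.

\subsection{Laplace Integrals}

For each germ $\psi_\nu=\psi_{v,l}$ put
\[
U_\nu:=\sum_{j=0}^{d-1}\ee\Big(-\frac{j(m+l)}d\Big)J_{2j},\qquad
V_\nu:=\sum_{j=0}^{d-1}\ee\Big(-\frac{j(m+l)}d\Big)J_{2j-1}.
\]
These are the integrals $\int e^{-ws}\psi_\nu(s)\,ds$ along $\arg s=0$ and $\arg s=-\pi$.
Both rays can be turned slightly, since a neighbourhood of a pole of $\xi$ is a half-infinite
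cylinder without vertices. Along them $\psi_\nu$ grows at most exponentially.

Let $\mathcal O_\pm$ be the ring of functions that are holomorphic and of polynomial growth
for large $w$ in some sector $|\arg(\pm w)|<\pi/2+\varepsilon$. By Watson's lemma,
$U_\nu\in\mathcal O_+$ and $V_\nu\in\mathcal O_-$, and they have the same asymptotic series
\[
I_\nu:=\sum_{n\equiv l\bmod d}c_n\,\G\Big(\frac{m+n}d\Big)w^{-(m+n)/d}.
\]
By \eqref{eq:H} the gamma factors are finite. So $\omega$ is twinned exactly when $I_1,I_2$
are linearly dependent over $\C$. The same linear relation then holds between $U_1,U_2$ and
between $V_1,V_2$.

\begin{lemma}\label{lem:span}
There are $c\in\C$ and rational functions $A_\nu^\pm$ of the gains such that
\[
e^{cw}\int_0^1\omega=A_1^+U_1+A_2^+U_2=A_1^-V_1+A_2^-V_2 .
\]
Unless $\lambda$ is of type {\rm(E1)}, these identities persist, with the same coefficients,
when all integrands are multiplied by $t/(1-xt)$.
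\end{lemma}

\begin{proof}
By Fourier inversion, $\sigma_{2j}-\sigma_{2j+1}=J_{2j}-J_{2j+2}$ is a $\C$-linear combination
of $U_1,U_2$. At a marked vertex so is $J_0$. Thus consecutive edges around a source have
values satisfying $y'\equiv Ey$ modulo the span of $U_1,U_2$. The product of the gains around
a face is not $1$, and every edge borders on a source. So every edge value lies in the span of
$U_1,U_2$ over the field generated by the gains.

Continue a primitive of $\omega$ along the path of integration. Two successive strips share a
pole of $\xi$, where the primitive has the same regularized value in both. Hence the integral
is a combination of edge values, and of some $J_j$ if an endpoint is marked. The coefficients
are monomials in the gains times a common exponential. This proves the first identity. The
second is obtained in the same way from the sinks. A single-valued factor does not affect the
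linear relations used. The exclusion of (E1) ensures that the new integrand still satisfies
\eqref{eq:H}.
\end{proof}

\section{Closed Forms and Twinned Forms}\label{s:twin}

In the next two propositions $\lambda$ satisfies \eqref{eq:H} and is not of type (E1) or (E2).

\begin{proposition}\label{prop:nec}
If $\lambda$ is a solution, then its form is twinned.
\end{proposition}

\begin{proof}
The exponentials $e^{\kappa w}$, $\kappa\in\C$, are linearly independent over $\mathcal O_\pm$.
Indeed, in a relation, one exponential dominates on a generic ray near the middle of the sector.
Its coefficient decays exponentially on that ray. Since the opening exceeds $\pi$, this
coefficient vanishes by the Phragm\'en--Lindel\"of principle.

Let $K$ be the field generated over $\C$ by the exponentials. It follows that
$K\otimes_\C\mathcal O_\pm$ embeds in the meromorphic germs. Order $\C$ lexicographically, real
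part first, and expand elements of $K$ as formal series $\sum c_\kappa e^{\kappa w}$ with
well-ordered support. An identity in $K\otimes\mathcal O_\pm$ can then be read coefficient by
coefficient.

The reflection formula and Stirling's series show that $G$ is an element of $K$ times some
$G_\pm\in\mathcal O_\pm$. Here $G_+$ and $G_-$ have the same nonzero asymptotic series
$\hat G\in w^\rho\C[[1/w]]$, because the Bernoulli polynomials satisfy $B_n(1-z)=(-1)^nB_n(z)$.
By Lemma \ref{lem:span},
\[
f=\sum_\kappa e^{\kappa w}G_+\,(\mathbf c^+_\kappa\cdot U)
 =\sum_\kappa e^{\kappa w}G_-\,(\mathbf c^-_\kappa\cdot V),\qquad \mathbf c^\pm_\kappa\in\C^2 .
\]
By \eqref{eq:cf}, each series $\varphi=\hat G\,(\mathbf c_\kappa^\pm\cdot I)$ satisfies
$\varphi(w+h)=e^{-\kappa h}R(w)\varphi(w)$. If we split $\varphi$ according to the classes modulo
$\Z$ of the powers of $w$, each part satisfies the same equation. By \eqref{eq:F}, any two nonzero
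series obtained in this way are proportional.

Suppose that $I_1,I_2$ are independent. Then all $\mathbf c_\kappa^\pm$ are multiples of one vector
$\mathbf c\ne0$, and $\mathbf c\cdot I$ is a nonzero element of some $w^\rho\C[[1/w]]$. Let tildes
indicate the factor $t/(1-xt)$. Lemma \ref{lem:span} gives
\[
\frac{\tilde f}{f}=\beta\,\frac{\mathbf c\cdot\tilde U}{\mathbf c\cdot U}
=\beta\,\frac{\mathbf c\cdot\tilde V}{\mathbf c\cdot V}.
\]
This meromorphic function has polynomial growth in a full neighbourhood of $\infty$, so it is
rational. This contradicts Lemma \ref{lem:ind}.
\end{proof}

\begin{proposition}\label{prop:suf}
If the form of $\lambda$ is twinned and all lengths lie in $h^{-1}\Z$, then $\lambda$ is a solution
with step $h$, and the dual form is twinned.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:span}, $J:=e^{cw}\int_0^1\omega$ equals $A^+U_1$ and $A^-V_1$, where $A^\pm\neq0$
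have period $h$. So $J(w+h)/J(w)$ tends to $1$ as $w\to\infty$ in both sectors, and is rational.
Since $hk_i\in\Z$ by \eqref{eq:face}, $G(w+h)/G(w)$ is rational too. For the last assertion exchange
$\alpha$ and $\beta$ and apply Proposition \ref{prop:nec}; we need it only when \eqref{eq:H} holds
for the dual, which is the case in which the term twinned is defined.
\end{proof}

\begin{lemma}\label{lem:exist}
The forms $\omega_1,\dots,\omega_{16}$ of the rows of Table \ref{tab:s} are twinned. Rows $10,11$ are
in case {\rm(c)}, rows $12$--$15$ in case {\rm(b)}, and the others in case {\rm(a)}.
\end{lemma}

\begin{proof}
The numerator of $\xi$ has discriminant $(p-q)^2x^2-2((p+q)r-2pq)x+r^2$. It vanishes exactly in rows
12--15, which gives the second assertion.

Rows 1--4, 6, 7 are solutions by \cite[Table 2]{I0}, row 13 by \cite[\S2]{BF}, row 14 by
\cite[\S2.8 (53)]{Erd}, and row 16 by \cite{Vid} (see \cite[\S12]{I0}). Row 15 reduces to row 14 by
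\[
\F(\alpha,1-\alpha;\gamma;x)=(1-x)^{\gamma-1}
\F\big(\tfrac{\gamma-\alpha}2,\tfrac{\gamma+\alpha-1}2;\gamma;4x(1-x)\big),
\]
in which $4x(1-x)=1/4$, followed by Pfaff's transformation. Proposition \ref{prop:nec} applies to all
these rows.

In case (a), twinning says that the ratios $c_{2n}/c_0$ agree at the two vertices. These ratios are
rational functions over $\Q$ of the $k_i,m_i,t_i$ and the vertex. So twinning is invariant under
$\mathrm{Aut}(\C)$, and row 5 follows from row 4. The form $\omega_{12}=(1-t^3)^wdt$ is visibly
twinned. Finally,
\begin{align*}
\omega_8&=\big((t+2)(t^2-t-1)^2\big)^wdt,&
\omega_9&=\big(t^2(4-t^2)\big)^w\frac{dt}{\sqrt{2+t}},\\
\omega_{10}&=\big((t+2)(t-1)^2\big)^w\frac{dt}{\sqrt{2-t}},&
\omega_{11}&=(t^2-2)^{2w}\frac{dt}{\sqrt{2-t}}.
\end{align*}
With $t=2\cos\phi$, each becomes a multiple of $(2\pm2\cos n\phi)^w\cos(c\phi+c')\,d\phi$, where
$n=5,4,3,4$. At either vertex $\phi_0$ we have $\Phi=2+2\cos n(\phi-\phi_0)$. The germ depends only on
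the even part of $\cos(c\phi+c')$ about $\phi_0$, which is a multiple of $\cos c(\phi-\phi_0)$. So the
two germs are proportional.
\end{proof}

\section{Equations for the Gains}\label{s:gains}

Let $\omega$ be twinned. Lengths are compared in the lexicographic order, in which they are positive.
Let $M$ be the set of shortest edges, named by their gains. In an identity among the gains, the terms
of each total length cancel separately. We apply this to the lowest and the highest terms. The notation
$[\ \cdot\ ]_M$ means that only the terms belonging to $M$ are kept. Put $\zeta:=\ee(1/3)$.

\subsection{Two Ordinary Vertices}

In case (a), normalize the $\omega_v$ so that $\psi_1=\psi_2$. Then at both vertices
\begin{equation}\label{eq:UV}
U=\sigma_0-\sigma_1=\sigma_3-\sigma_2,\qquad V=\sigma_0-\sigma_3=\sigma_1-\sigma_2,
\end{equation}
with the same nonzero functions $U,V$. The graph has either four parallel edges, or one loop at each
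vertex and two connecting edges. The change $u\mapsto-u$ shifts the sector numbers by two, and
$w\mapsto-w$ exchanges sinks and sources. Making these changes before the normalization, we reduce to
three graphs. Their sector values $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)$ at the two vertices are
\[
\begin{array}{rll}
\text{I}:&(y_1,\,E_2y_2,\,y_3,\,E_4y_4),&(y_4,\,E_3y_3,\,y_2,\,E_1y_1);\\
\text{II}:&(z_1,\,L_1z_1,\,y_1,\,E_2y_2),&(z_2,\,L_2z_2,\,y_2,\,E_1y_1);\\
\text{III}:&(z_1,\,L_1z_1,\,y_1,\,E_2y_2),&(z_2,\,E_1y_1,\,y_2,\,L_2z_2).
\end{array}
\]
Here $L_1,L_2$ are the gains of the loops, and we may assume that $L_1$ is not longer than $L_2$. For
II and III put
\[
S=E_1+E_2,\qquad P=E_1E_2,\qquad T=L_1+L_2,\qquad Q=L_1L_2 .
\]
Call $\omega$ {\sl semi-symmetric} if it has graph I with $\{E_1,E_3\}=\{E_2,E_4\}$, or graph II with
$L_1=L_2$ and $E_1=E_2$.

\begin{table}[t]
\[
\begin{array}{c|c|l|c}
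\hline
\text{graph}&\text{lengths}&\text{relations}&\text{slopes as in row}\\ \hline
\text{I}&1,1,1,3&E_1,-E_2,E_3\text{ are the cube roots of }E_4&4,\,5\\ \hline
\text{II}&1,2,1,1&L_2=P=L_1^2,\ \ E_1-E_2=L_1&8\\
\text{II}&1,1,1,1&L_2=-L_1,\ \ P=L_1^2,\ \ E_1-E_2=2L_1&9\\ \hline
\text{III}&1,1,1,1&L_2=-L_1,\ \ P=Q&1\\
\text{III}&1,1,1,1&L_2=\pm iL_1,\ \ P=-Q&2\\
\text{III}&1,1,2,2&L_2=-L_1,\ \ P=-Q^2&3\\
\text{III}&2,2,1,1&\{L_1,L_2\}=\{\zeta P,\zeta^2P\}&4,\,5\\
\text{III}&1,3,1,1&P=-L_1^2,\ \ L_2=L_1P&6\\
\text{III}&2,4,1,1&P=-L_1,\ \ L_2=L_1P&7\\ \hline
\end{array}
\]
\caption{Exceptional gains. Lengths are given up to a common factor, in the order $E_1,\dots,E_4$ or
$L_1,L_2,E_1,E_2$.}\label{tab:g}
\end{table}

\begin{proposition}\label{prop:a}
Let $\lambda$ have a twinned form in case {\rm(a)}. Then $\lambda$ is of type {\rm(E2)}, or the form is
semi-symmetric, or its gains appear in Table \ref{tab:g}.
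\end{proposition}

\begin{proof}
{\it Graph} I. From \eqref{eq:UV} we get $y_1(1-E_1E_2)=U(1-E_2)$ and $y_4(1-E_3E_4)=U(1-E_3)$.
Comparing the two expressions for $V$ gives $y_1(1+E_1)=y_4(1+E_4)$. Hence
\[
(E_1-E_2)(1-E_3E_4)+(E_3-E_4)(1-E_1E_2)=0 .
\]
This says $e_1+e_3=0$ for the elementary symmetric functions of
$(Z_1,\dots,Z_4)=(E_1,-E_2,E_3,-E_4)$. The shortest $Z_i$ have sum zero. If $|M|=2$, the equation shows
that the other two also have sum zero. If $|M|=4$, then $e_1=e_3=0$, and again the $Z_i$ form two
opposite pairs. In both cases $\omega$ is semi-symmetric, or else $E_3=-E_1$ and $E_4=-E_2$. In the latter
event the two sinks have equal products \eqref{eq:face}, and the two sources have the negative of this
product. As $r\ne0$, the points $0,1$ are both sinks or both sources. So
$\ee(\alpha)=\ee(\gamma-\alpha)=-\ee(\beta)$, which is (E2).

If $|M|=3$, renumber so that $E_4$ is the long edge. In terms of the symmetric functions $e'_j$ of
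$Z_1,Z_2,Z_3$ we have $e_1'=0$ and $Z_4+Z_4e_2'+e_3'=0$. Comparing lengths gives $e_2'=0$ and
$e_3'=E_4$. This is the first line of the table.

{\it Graph} II. Here $z_j=U/(1-L_j)$, $y_1=-U(1+E_2)/(1-P)$ and $y_2=-U(1+E_1)/(1-P)$. The equation
$L_1z_1-y_1=L_2z_2-y_2$ becomes
\begin{equation}\label{eq:II}
(L_1-L_2)(1-P)=(E_1-E_2)(1-L_1)(1-L_2).
\end{equation}
Suppose that $\omega$ is not semi-symmetric, so that $L_1\ne L_2$ and $E_1\neq E_2$. The extreme terms give
\[
[L_1-L_2-E_1+E_2]_M=0,\qquad [L_1^{-1}-L_2^{-1}+E_1^{-1}-E_2^{-1}]_M=0 .
\]
These exclude $|M|\le2$. Up to exchanging the vertices, three cases remain.
\begin{itemize}
\item $M=\{L_1,E_1,E_2\}$. Then $E_1-E_2=L_1$ and $P=L_1^2$, and \eqref{eq:II} gives $L_2=L_1^2$.
\item $M=\{L_1,L_2,E_1\}$. Then $L_1-L_2=E_1$ and $Q=E_1^2$, so $T^2=5E_1^2$. Now \eqref{eq:II} reads
$E_2+TE_1=TE_2+E_1^3$. This forces $E_2=-TE_1$ and $T^2=E_1^2$, a contradiction.
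\item $|M|=4$. Then $E_1-E_2=L_1-L_2$, $T=0$ and $P=-Q$.
\end{itemize}

{\it Graph} III. Here $z_1=U/(1-L_1)$, $z_2=V/(1-L_2)$, $y_1=-(U+E_2V)/(1-P)$ and
$y_2=-(V+E_1U)/(1-P)$. The equations $V=L_1z_1-y_1$ and $U=L_2z_2-y_2$ become
\begin{align*}
V(1-P-E_2)(1-L_1)&=U(1-L_1P),\\
U(1-P-E_1)(1-L_2)&=V(1-L_2P).
\end{align*}
Multiplying them, expanding, and dividing by $UV(1-P)$, we obtain
\begin{equation}\label{eq:III}
(S+T)+(P-Q-ST)+(SQ-TP)=0 .
\end{equation}
The extreme terms give
\[
[E_1+E_2+L_1+L_2]_M=0,\qquad [E_1^{-1}+E_2^{-1}-L_1^{-1}-L_2^{-1}]_M=0 .
\]
These exclude $|M|=1$ and $M=\{E_i,L_j\}$. As \eqref{eq:III} is symmetric in $E_1,E_2$, five cases remain.
\begin{itemize}
\item $M=\{E_1,E_2\}$. Then $S=0$ and $T+P=Q+TP$, so $L_1$ has the length of $P$. If $L_2$ does too, then
$T=-P$ and $Q=P^2$. Otherwise $L_1=-P$ and $L_2=-P^2$.
\item $M=\{L_1,L_2\}$. Then $T=0$ and $S-Q+P+SQ=0$, so the shorter $E_i$, say $E_1$, has the length of $Q$.
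If $E_2$ does too, then $S=Q$ and $P=-Q^2$. Otherwise $E_1=Q$ and $E_2+Q^2+2QE_2=0$, where the last term
cannot cancel.
\item $M=\{E_1,E_2,L_1\}$. Then $S=-L_1$ and $P=-L_1^2$, and \eqref{eq:III} gives $L_2=-L_1^3$.
\item $M=\{E_1,L_1,L_2\}$. Then $T=-E_1$, $Q=-E_1^2$ and $E_2+2E_1^2+2E_1E_2-E_1^3=0$. This forces
$E_2=-2E_1^2$ and $5E_1^3=0$, a contradiction.
\item $|M|=4$. Then $T=-S$, $S^2=Q-P$ and $S(P+Q)=0$. So either $T=0$ and $P=Q$, or $P=-Q$ and $T^2=2Q$.
\end{itemize}
These are the lines of Table \ref{tab:g}. Its last column follows from \eqref{eq:face}.
\end{proof}

\subsection{The Degenerate Cases}

\begin{proposition}\label{prop:b}
A twinned form in case {\rm(b)} has commensurable lengths. Its points and slopes are those of one of
$\omega_{12},\dots,\omega_{15}$.
\end{proposition}

\begin{proof}
Since $U_2=V_2=0$, Fourier inversion gives $\sigma_{2j}=z+\zeta^jy$ and $\sigma_{2j+1}=z+\zeta^jy'$ for some
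functions $z,y,y'$, not all zero. The graph consists of three loops that do not cross. Let $L_j$ be the gain
of the loop leaving sector $2j$. After absorbing a power of $\zeta$ in $y'$, we have
\[
z+\zeta^{\pm j}y'=L_j(z+\zeta^jy)\qquad(j\in\Z/3).
\]
The upper sign applies if every loop joins adjacent sectors. The lower sign applies if one loop separates the
other two. The vanishing of the determinant gives, respectively,
\[
\sum_j\zeta^{-j}(L_j+L_{j+1}L_{j+2})=0,\qquad \sum_j(L_j-L_{j+1}L_{j+2})=0 .
\]
In the first equation, $M=\{L_i,L_j\}$ would give both $L_i/L_j=-\zeta^{i-j}$ and $L_i/L_j=-\zeta^{j-i}$. So the
lengths are equal, and the slopes are proportional to $(1,1,1,-3)$. In the second equation either the lengths
are equal, or the gains are $L,-L,-L^2$ in some order. Lengths $\ell,\ell',\ell''$, with $\ell'$ for the middle
loop, give the slopes $\pm(\ell,-\ell-\ell',\ell'+\ell'',-\ell'')$. We obtain $(1,-2,2,-1)$, $(1,-3,3,-1)$ and
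$(1,-2,3,-2)$. So there are at most four configurations of points, distinguished by their slopes. Lemma
\ref{lem:exist} identifies them.
\end{proof}

\begin{proposition}\label{prop:c}
A twinned form in case {\rm(c)} has commensurable lengths, and has the points and slopes of $\omega_{10}$ or
$\omega_{11}$. Up to translation of $w$, its normalized gains admit at most two possibilities for $\omega_{10}$
and one for $\omega_{11}$.
\end{proposition}

\begin{proof}
As before we may take the sector values to be $(z,Lz,y_1,E_2y_2)$ at the ordinary vertex and $(y_2,E_1y_1)$ at
the marked one. At the marked vertex $J_{j+2}=-J_j$, since $m=1/2$. Normalize its germ to be half of the other
germ. Then
\[
U=(1-L)z=E_2y_2-y_1=y_2-E_1y_1,\qquad V=Lz-y_1=y_2+E_1y_1 .
\]
Thus $(y_1,y_2)$ is proportional to $(1-E_2,E_1-1)$, and eliminating $z$ gives
\[
L+2E_1-E_2=E_1E_2+2LE_1-LE_2 .
\]
The extreme terms exclude $|M|=1$ and $M=\{L,E_i\}$. If $M=\{E_1,E_2\}$, then $E_2=2E_1$ and $L=2E_1^2$, with
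slopes proportional to $(2,2,0,-4)$. If $|M|=3$, then $(E_1,E_2)$ is $(L/2,2L)$ or $(-L,-L)$, with slopes
proportional to $(1,2,0,-3)$. A translation of $w$ makes the coefficient of one gain equal to $1$. Lemma
\ref{lem:exist} again identifies the points.
\end{proof}

\begin{proposition}\label{prop:d}
Let $p=0$, and let the form of $\lambda$ be twinned and in case {\rm(d)}. Then the form is symmetric or
$\lambda$ is of type {\rm(E3)}.
\end{proposition}

\begin{proof}
Near the vertex $t=0$, the function $g:=\omega/(\Phi^w\xi)$ is $u^{m-2}$ times an even function of $u$. So the
rational function $\rho:=d\log g/\xi$ is even in $u$. Its only possible pole is the vertex, and has order at
most two.

If $\rho$ is not constant, it has degree two, and $u\mapsto-u$ is its covering involution. This M\"obius
transformation preserves $\xi$ and $d\log g$. It therefore fixes one pole of $\xi$ and exchanges the other two,
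which have equal $k_i$ and equal $m_i$. So $\omega$ is symmetric.

If $\rho$ is a constant $c$, then $\omega$ is a multiple of $\Phi^{w+c}\xi$. Hence $\alpha=2$,
$\gamma-2=r(w+c)$ and $\beta-1=q(w+c)$. Finally $r=qx$, because $\xi$ vanishes at $0$.
\end{proof}

\section{From Gains to Parameters}\label{s:par}

The face products give the exponents only modulo integers. We now determine them exactly.

\subsection{Semi-Symmetric Forms}

These forms belong to the series contiguous to Kummer's, which were studied in \cite{Vid}.

\begin{proposition}\label{prop:semi}
A twinned semi-symmetric form is symmetric or equal to $\omega_{16}$.
\end{proposition}

\begin{proof}
The graph has an involution which exchanges the vertices, preserves the gains, and fixes exactly two faces. It
permutes the strips by translations, so it is a M\"obius transformation. We take it to be
$\iota(t)=-t$. By \eqref{eq:face} the two exchanged exponents differ by an integer. So we may write
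\[
\omega=(1+t)^n\eta,\qquad \eta=t^{B-1}(1-t^2)^{A-1}dt,\qquad n\in\Z_{\ge0},
\]
with vertices $\pm\tau$. If $n=0$ the form is symmetric, so let $n\geq1$.

Write $\omega_\tau=(1+t)^n\eta_\tau$ and $\omega_{-\tau}=C(1+t)^n\iota^*\eta_\tau$. An edge from $\tau$ to $-\tau$
and its image under $\iota$ have gains in the ratio $C^{\pm2}$. Hence $C=\pm1$. Let $\langle\chi\rangle$ denote the
series $I$ of $\chi\eta_\tau$ at $\tau$. Twinning gives $\langle(1+t)^n\rangle=\pm\langle(1-t)^n\rangle$. So for
$\epsilon=0$ or $\epsilon=1$,
\[
\sum_{j=0}^N C_j\langle t^{2j+\epsilon}\rangle=0,\qquad C_j:=\binom n{2j+\epsilon},\quad
N:=\Big\lfloor\frac{n-\epsilon}2\Big\rfloor .
\]
Put $X=(B+\epsilon)/2$ and $Y=X+A$. The functions $X$, $Y$, $Y-X$ of $w$ are nonconstant, and $dX/dY=\tau^2$. Exact
forms have series zero, which gives
$(Y+j)\langle t^{2j+\epsilon+2}\rangle=(X+j)\langle t^{2j+\epsilon}\rangle$. Therefore the polynomial
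\[
\Pi(X,Y):=\sum_{j=0}^NC_j\,(X)_j\,(Y+j)_{N-j}
\]
vanishes on the line $\Lambda=\{(X(w),Y(w))\}$. In particular $N\ge1$ and $\sum C_j\tau^{2j}=0$, so $\tau^2$ is not
positive.

On the lines $X=0$, $Y=1-N$ and $X=Y$, the polynomial $\Pi$ is a nonzero multiple of $(Y)_N$, $(X)_N$ and $(X)_N$
respectively. So $\Lambda$ meets all three closed sides of the real triangle with corners $(0,0)$, $(0,1-N)$,
$(1-N,1-N)$. If $N\ge2$, it is therefore a real line through a corner and a point of the opposite side. The first
and third corners would make $\tau^2$ positive. So $\Lambda$ passes through $(0,1-N)$, which is also true for $N=1$.

The linear part of $\Pi$ at this point is a nonzero multiple of $C_NX\pm C_0(Y+N-1)$. Hence $\tau^2=-C_0/C_N$.

If $n$ is even, then $C_0=C_N$ and $X+Y=1-N$. This says that the exponent $2-B-2A-n$ at $\infty$ equals $B$. So
$\omega$ is symmetric under $t\mapsto1/t$.

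If $n$ is odd, then $n\ge3$ and $\tau^2=-n^{\pm1}$. The number $(1+\tau)/(1-\tau)$ is a root of unity with rational
trace $\pm2(n-1)/(n+1)$. This trace must be an integer, so $n=3$. Then $\Lambda$ is $Y=-3X$ for $\epsilon=0$ and
$X=-3Y$ for $\epsilon=1$. In both cases the exponents are $4w+3,\,4w$ at $\mp1$ and $-2w,\,-6w-1$ at the fixed
points, after a change of $w$. This is $\omega_{16}$ with $w$ replaced by $w+3/2$.
\end{proof}

None of $\omega_1,\dots,\omega_9$ is semi-symmetric. Indeed, in rows 1--8 the four points are not harmonic, and in
row 9 the two exponents of equal slope differ by $1/2$. So these forms occur in Table \ref{tab:g}, and they identify
the configurations of points in all its lines. The two lines with slopes $(2,4,-2,-4)$ account for the two values of
$x$ in rows 4 and 5.

\subsection{Graphs I and III}

We use the following result of Iwasaki \cite[Theorems 2.1 and 2.3]{I2}. {\sl Let $\lambda$ be a real solution with
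step $1$, where $p,q$ are positive integers, $r-p-q$ is a positive even integer, and $0<x<1$. Then $a,b\ge0$, and
replacing $(a,b)$ by $(1-2p/r-a,\,1-2q/r-b)$ gives another such solution.} Consequently
\begin{equation}\label{eq:box}
0\le a\le1-2p/r,\qquad 0\le b\le 1-2q/r .
\end{equation}
This replacement is an equivalence, since it changes the signs of all three $\theta$'s.

\begin{proposition}\label{prop:13}
A twinned form in a line {\rm I} or {\rm III} of Table \ref{tab:g} is one of $\omega_1,\dots,\omega_7$ or the dual of
one of them.
\end{proposition}

\begin{proof}
For graph III, number the points so that
\[
\ee(\alpha)=L_2,\qquad \ee(\beta)=L_1,\qquad \ee(\gamma-\alpha-\beta)=P .
\]
For graph I take $\ee(\alpha)=E_2E_3$, $\ee(\beta)=E_1E_2$ and $\ee(\gamma-\alpha)=E_4E_1$, and define $L_1,L_2,P$ by
the same formulas. They satisfy $\{L_1,L_2\}=\{\zeta P,\zeta^2P\}$. After a change of $w$, the values of $(p,q,r)$ and
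$x$ are those of the corresponding row of Table \ref{tab:s}. In rows 6 and 7 this may require exchanging $t_1$ and
$t_2$, which is harmless since $\ee(\alpha)=\ee(\gamma-\alpha)$ there.

The relations in Table \ref{tab:g} give the congruences modulo $1$ below, so $a,b$ are rational. Conjugating $\sqrt3$
reduces row 5 to row 4. In the remaining rows $\lambda$ has step $1$ by Proposition \ref{prop:suf}, so
\eqref{eq:box} applies. It leaves the pairs in the last column, up to $a\leftrightarrow b$ when $p=q$.
\[
\begin{array}{c|ll|l}
\text{row}&\multicolumn{2}{c|}{\text{congruences}}&(a,b)\\ \hline
1&a-b\equiv1/2,&2(a+b)\equiv0&(0,1/2)\\
2&a-b\equiv\pm1/4,&2(a+b)\equiv1/2&(0,1/4),\ (1/2,1/4)\\
3&a-b\equiv1/2,&3(a+b)\equiv1/2&(0,1/2),\ (2/3,1/6)\\
4&a-b\equiv\pm1/3,&3(a+b)\equiv0&(0,1/3)\\
6&2a\equiv0,&a+3b\equiv1/2&(0,1/2),\ (0,1/6)\\
7&2a\equiv0,&a+2b\equiv1/2&(0,1/4)
\end{array}
\]
Two pairs in the same line are related by the replacement above.
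\end{proof}

\subsection{The Chebyshev Forms}

\begin{proposition}\label{prop:cheb}
A twinned form in a line {\rm II} of Table \ref{tab:g}, or in case {\rm(c)}, is one of $\omega_8,\dots,\omega_{11}$ or
the dual of one of them.
\end{proposition}

\begin{proof}
We fix the points and slopes and count forms up to translation of $w$. Suppose that two twinned forms
$\omega,\omega'$ have the same normalized gains. The quotients $\omega'_v/\omega_v$ then glue to a single-valued
function $\rho=C\prod(t-t_i)^{n_i}$, with $n_i\in\Z$ and with $n_i=0$ at a marked vertex. The leading coefficients of
the germs show that $\rho$ takes the same value at both vertices. The ratio of these two values is as follows, where
$g=(1+\sqrt5)/2$.
\[
\begin{array}{c|c|c|c}
\text{row}&\text{vertices}&\rho/C&\text{ratio}\\ \hline
8&1/g,\ -g&(t+2)^i(t-g)^j(t+1/g)^l&(-1)^l\,2^{l-j}g^{4i-j-l}\\
9&\sqrt2,\ -\sqrt2&(2+t)^i(2-t)^jt^l&(-1)^l(1+\sqrt2)^{2i-2j}\\
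10&-1,\ 2&(t+2)^i(t-1)^j&(-2)^j4^{-i}\\
11&0,\ 2&(t-\sqrt2)^i(t+\sqrt2)^j&(-1)^i(1+\sqrt2)^{i-j}
\end{array}
\]
In rows 8, 10, 11 the ratio is $1$ only if $\rho/C$ is a power of $\Phi$. So the gains determine the form. By Table
\ref{tab:g} and Proposition \ref{prop:c} there are at most two, two and one forms respectively. These are $\omega_8$
and its dual, $\omega_{10}$ and its dual, and $\omega_{11}$. The two duals are twinned by Proposition \ref{prop:suf}.
They are different from $\omega_8$ and $\omega_{10}$, because $(2m_i-1)$ is not proportional to $(k_i)$.

In row 9 the two solutions $E_1=(1\pm\sqrt2)L_1$ are exchanged by $t\mapsto-t$. So we may assume
$\omega'=\rho\,\omega_9$, and after a translation $\rho=t^{2j}$. Put $\eta=\Phi^wdt$ and define
$\langle\ \rangle$ at $\sqrt2$ as before. Twinning of the two forms says that
\[
\langle\chi\rangle=\langle t^{2j}\chi\rangle=0,\qquad \chi:=(2+t)^{-1/2}-(\sqrt2-1)(2-t)^{-1/2},
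\]
the constant being fixed by the leading term. The zero of $\chi$ at $\sqrt2$ is simple. If $j\ne0$, then
$(t^{2j}-2^j)\chi$ has a zero of order exactly two, so its series is not zero. Hence $j=0$.
\end{proof}

\subsection{Coalescing Saddles}

\begin{proposition}\label{prop:airy}
A twinned form in case {\rm(b)} is one of $\omega_{12},\dots,\omega_{15}$ or the dual of one of them.
\end{proposition}

\begin{proof}
Place the vertex at $t=0$, with all $t_i$ finite. By Proposition \ref{prop:b} the form is $\rho\,\omega_n$, where
$12\le n\le15$ and
\[
\rho=\prod(1-t/t_i)^{\delta_i}=\exp\Big(-\sum_{j\ge1}D_jt^j/j\Big),\qquad \sum\delta_i=0,\quad
D_j:=\sum\delta_it_i^{-j}.
\]
The numbers $D_1,D_2,D_3$ are linear coordinates for $\delta$, and the vector of slopes has $D_1=D_2=0$. So a
translation of $w$ gives $D_3=0$. Twinning requires $c_1=c_4=0$. The first condition gives $D_1=0$. The second is then
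an equation of degree exactly two in $D_2$. So there are at most two twinned forms with the given points and slopes.

By Proposition \ref{prop:suf}, this set of at most two points is stable under duality. Duality acts on the plane
$\{\sum m_i=2\}/\C k$ as the point reflection $m_i\mapsto1-m_i$, which has only one fixed point. So the set is a single
orbit.
\end{proof}

\section{Proofs of the Main Results}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First suppose that the form of $\lambda$ is symmetric. The theorems of Gauss, Bailey and Kummer
\cite[\S\S2.3--2.4]{Ba}, with the duplication formula, give
\[
f(w)=Ce^{cw}\frac{\G(\gamma)}{\G(A)\G(B)},\qquad A+B=\gamma+\tfrac12 .
\]
Here $A,B$ are affine functions of $w$, with slopes $A',B'$, and $(p:q:r)$ is rational exactly when $A'/r$ is. In that
case $\lambda$ is a solution. If $A'/r$ is irrational, any two of the three gamma factors share at most one pole. So
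$f$ has infinitely many poles and zeros. A step $h$ would satisfy $rh\in\Z$, by the poles. Among three distant zeros
$w,w+h,w+2h$, two would come from the same gamma factor, so $A'h$ or $B'h$ would be rational. This is a contradiction.
Hence a parameter with symmetric form is a solution exactly when it is of type (K).

{\it Necessity.} Let $\lambda$ be a solution not of type (E1) or (E2). By Lemma \ref{lem:00} we may assume that at most
one slope vanishes. If one does, a classical symmetry makes it $p$, and then $a\notin\Z_{\le0}$. So \eqref{eq:H} holds,
and the form is twinned by Proposition \ref{prop:nec}. Case (a) is settled by Propositions \ref{prop:a},
\ref{prop:semi}, \ref{prop:13} and \ref{prop:cheb}. Cases (b), (c), (d) are settled by Propositions \ref{prop:airy},
\ref{prop:cheb}, \ref{prop:d} respectively. Thus $\lambda$ is of type (E3), (K) or (S).

{\it Sufficiency.} In types (E1)--(E3), $f$ is an exponential times a rational function. For (E1) this is clear. For
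(E2) it follows by contiguous relations from
$\F(c,c+\frac12;2c+1;x)=\big(\frac{1+\sqrt{1-x}}2\big)^{-2c}$. For (E3) the integrand in \eqref{eq:euler} is a multiple
of $d\big((1-t)^{\gamma-2}(1-xt)^{1-\beta}\big)$.

In type (S), after exchanging $\alpha$ and $\beta$ if necessary, the form is one of $\omega_1,\dots,\omega_{16}$. It is
twinned by Lemma \ref{lem:exist}, and its lengths are commensurable by \S\ref{s:gains}. For the semi-symmetric form
$\omega_{16}$ this holds because each length is $\pm k_i$ or $\pm k_i/2$. Proposition \ref{prop:suf} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A non-elementary solution is of type (K) or (S). Translation by a step $h$ takes distant poles to poles, so
$rh\in\Z$. Hence the steps, together with $0$, form a cyclic group. Assertion (1) follows.

In the square, type (K) is impossible, and $k_1,k_2>0>k_3,k_4$. This excludes rows 8--12. In rows 5 and 13--16 the
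points $t_i$ are real and the signs of the slopes alternate along the real line, which would force $x>1$. The remaining
rows give, up to classical symmetries and scale, the nine parameters found in the proof of Proposition \ref{prop:13}.
Their GPFs are given by \cite[Table 2 and Theorem 2.3]{I0}. A step must preserve the distant zeros, and hence the set of
the $v_j$ modulo $\Z$. That table shows that a non-integral step is possible only for $(p,q,r)=(1,1,6)$, where it must
lie in $\frac12\Z$. The step $1/2$ does occur there, by \cite[Table 3]{I0}. This proves (2).

On the side only rows 10 and 11 can occur. The condition $0<x<1$ leaves the three stated parameters, up to scale. They
have step $1$ by Proposition \ref{prop:suf}. Conversely, a non-elementary solution with step $1$ on the side has
$p,r\in\Z$ and $p\equiv r\bmod2$, by \cite[Theorem 2.4]{I1}. This proves (3).
\end{proof}

\section{Concluding Discussions}

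Every GPF occurs in Theorem \ref{thm:main}. Conversely, for real parameters with $|x|<1$ and $0<p<r$ or $0<q<r$, every
solution with step $1$ has a GPF \cite[Theorem 2.3]{I0}. Elsewhere a trigonometric factor may accompany the gamma
product \cite{BF}. We have not tabulated these factors, nor the smallest step of every member of the sixteen classes.

Series with constant lower parameter $\gamma$ lie outside Problem \ref{prob} and are not treated here. For
${}_{n+1}F_n$ with $n\ge2$, Euler's integral has dimension $n$, and a substitute for the planar graph would be needed.

\end{document}
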